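\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\kbar}{\overline{\kappa}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title[M\"obius bias in characteristic two]{A criterion for M\"obius bias\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{M\"obius function, inseparable polynomial, Chowla Conjecture, Berlekamp discriminant}
\subjclass[2020]{11T55, 11N32, 11R58}

\begin{document}

\begin{abstract}
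 Conrad, Conrad, and Gross proved that the M\"obius function is periodic on the values of an inseparable polynomial over a function field, except in characteristic two, where polynomials in $T^2$ that are not polynomials in $T^4$ were left open.
 We settle that case over every finite field of even order and in every genus: an explicit invariant of the polynomial decides whether the M\"obius function is periodic or cancels with a power saving.
\end{abstract}

\maketitle

\section*{Introduction}
Chowla's Conjecture predicts that the M\"obius function $\mu$ has mean zero on the values of a nonconstant squarefree polynomial~\cite{Chowla}.
This fails over the polynomial ring $\kappa[u]$ of a finite field $\kappa$, as Swan showed with the example $T^8+u^3$ over $\F_2$~\cite{Swan}.
Conrad, Conrad, and Gross explained the failure in~\cite{CCG}.
If $\kappa$ has odd characteristic $p$ and $f$ is a squarefree polynomial in $T^p$, then $\mu(f(g))$ is a periodic function of $g$, and they used its average to correct the Bateman--Horn Conjecture for $f$.
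When $p=2$, their theorem requires that $f$ be a polynomial in $T^4$.
The same restriction is present in the extension to curves of higher genus~\cite{CC_I,CCG_II}.
The behavior of the M\"obius average for the other polynomials in $T^2$ was left open.

We determine this behavior.
To a squarefree polynomial $f$ in $T^2$ we attach an element $\sigma(f)$ of a one-dimensional vector space over the function field.
If $\sigma(f)=0$, then $\mu(f(g))$ is periodic, in a sense that involves a congruence at infinity.
If $\sigma(f)\neq0$, then $f$ satisfies Chowla's Conjecture with a power saving whose exponent is independent of $f$, of the curve, and of the finite field.

The argument starts from Berlekamp's substitute for the discriminant~\cite{Ber}, which we adapt to an arbitrary curve.
The residue theorem converts it into a formula for $\mu(f(g))$ as a periodic function times an additive character of a single residue, and this residue depends on $f$ only through $\sigma(f)$.
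Under small perturbations of $g$, the residue varies by additive terms and a Hankel bilinear form, which leads to the cancellation.
The idea of computing $\mu(f(g))$ in characteristic two with residues is due to Conrad, Conrad, and Gross~\cite{CC_Res,CCG}, who worked with Swan's lift to characteristic zero.

M\"obius sums over function fields have received much attention.
The bias of inseparable polynomials is surveyed in~\cite{Con}, and it was applied to root numbers of elliptic curves in~\cite{CCH}.
Sawin and Shusterman proved Chowla's Conjecture for separable polynomials when $|\kappa|$ is odd and large in terms of $p$ and the degree~\cite{SS1,SS2}, by summing first over perturbations of $g$ by $p$th powers.
Our perturbations are a variant of theirs.
In characteristic two, Carmon used Berlekamp's discriminant to treat products of linear polynomials as $|\kappa|\to\infty$~\cite{Carmon}.
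Our results need no assumption on $|\kappa|$, and they hold over $\F_2$.

Section~\ref{S:one} defines $\sigma(f)$ and gives the criterion with its consequences, and Section~\ref{S:two} contains the proof.

\section{Inseparable Polynomials}\label{S:one}

Let $\kappa$ be a finite field of even order $q$, and let $C$ be a smooth, projective, geometrically connected curve over $\kappa$ with a rational point $\infty$.
Write $K$ for its function field and $A$ for the ring of functions that are regular away from $\infty$.
The basic example is $A=\kappa[u]$.
Let $K_\infty$ be the completion of $K$ at $\infty$, with valuation ring ${\mathcal O}$ and maximal ideal $\frakm$.
The \emph{degree} of $z\in K_\infty$ is $\deg z:=-\ord_\infty z$.
We fix an element $u\in K$ of degree one, so that $K_\infty=\kappa((u^{-1}))$ and $K$ is separable over $\kappa(u)$.

For $h\in A$, set $\mu(h):=(-1)^k$ if the ideal $hA$ is a product of $k$ distinct maximal ideals, in which case $h$ is \emph{squarefree}.
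Otherwise set $\mu(h):=0$.

A function $w$ on $A$ is \emph{periodic} if there are a nonzero ideal $I\subset A$ and an integer $m\geq1$ such that $w(g_1)=w(g_2)$ whenever $g_1$ and $g_2$ have sufficiently large degrees and
\begin{equation}\label{Eq:equivalent}
  g_1\ \equiv\ g_2 \mod I
  \qquad\mbox{and}\qquad
  g_1/g_2\ \in\ (K_\infty^\times)^4\cdot(1+\frakm^m)\,.
\end{equation}
The relation~\eqref{Eq:equivalent} has finitely many classes, and sums and products of periodic functions are periodic.
When $A=\kappa[u]$, the class of $g$ is determined by $g$ modulo $I$, its degree modulo four, and its $m$ highest coefficients.

\begin{remark}\label{R:RR}
 Let $\gamma$ be the genus of $C$ and suppose that $n\geq \dim_\kappa(A/I)+m+2\gamma-1$.
 By the Riemann--Roch Theorem, as $g$ ranges over the elements of $A$ of degree $n$, the pair $(g\bmod I,\ u^{-n}g\bmod\frakm^m)$ is uniformly distributed in $A/I\times({\mathcal O}/\frakm^m)^\times$.
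 There are $(q-1)q^{n-\gamma}$ such elements $g$.
 In particular, for large $n$ the mean of a periodic function over the elements of degree $n$ depends only on $n$ modulo four.
\end{remark}

Call $f\in A[T]$ \emph{admissible} if it is squarefree in $K[T]$ and $f(T)=F(T^2)$ for some $F\in A[Y]$ of positive degree.
Every $f\in A[T]$ that is irreducible and inseparable over $K$ is admissible.
A simple root $\eta$ of $F$ is separable over $K$, and $d\eta\neq0$.
Indeed, if $d\eta=0$, then the coefficients of the minimal polynomial of $\eta$ would be squares in $K$, and $f$ would have a square factor.
Define
\begin{equation}\label{Eq:sigma}
   \sigma(f)\ :=\ \sum_{\eta}\frac{\eta}{(d\eta)^2}\ \in\ K\cdot(du)^{-2}\,,
\end{equation}
the sum over the simple roots of $F$ in an algebraic closure of $K$.
Neither $\sigma(f)$ nor the notion of periodicity depends on the choice of $u$.
Our main result is the following.

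\begin{theorem}\label{Th:main}
 Let $f_1,\dotsc,f_r\in A[T]$ be admissible, and put
 \[
   M(g)\ :=\ \mu(f_1(g))\dotsb\mu(f_r(g))
   \qquad\mbox{and}\qquad
   \sigma\ :=\ \sigma(f_1)+\dotsb+\sigma(f_r)\,.
 \]
 If $\sigma=0$, then $M$ is periodic.
 If $\sigma\neq0$, then for every periodic function $w\colon A\to{\mathbb C}$,
 \[
    \sum_{g\in A,\ \deg g=n} w(g)M(g)\ =\ O\bigl(q^{11n/12}\bigr)\,,
 \]
 where the implied constant depends on $A$, $w$, and $f_1,\dotsc,f_r$.
\end{theorem}

\begin{remark}
 Taking $w=M$ shows that when $\sigma\neq0$, the function $M$ is not periodic, unless it vanishes in all large degrees.
 Thus the criterion is necessary as well as sufficient.

 If $f$ is a polynomial in $T^4$, then the sum~\eqref{Eq:sigma} is empty.
 This is the case treated in~\cite{CCG,CCG_II}, where periodicity is proved in a more precise form.
 We show in Remark~\ref{R:last} that in general the condition at infinity in~\eqref{Eq:equivalent} cannot be replaced by one on degrees and leading coefficients.
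\end{remark}

For a nonzero ideal $I$, the \emph{correction factor} of Conrad, Conrad, and Gross is
\[
   \Lambda_I(f;n)\ :=\ 1\ -\ \frac{\sum_g \mu(f(g))}{\sum_g \mu(f(g))^2}\,,
\]
with both sums over those $g\in A$ of degree $n$ for which $f(g)$ is prime to $I$.
Their version of the Bateman--Horn Conjecture~\cite[Conjecture~6.2]{CCG} multiplies the classical prediction for the number of prime values of $f$ by this factor.
We do not prove that conjecture, but Theorem~\ref{Th:main} describes the factor for all inseparable irreducible polynomials in characteristic two.

\begin{corollary}
 Suppose that $f$ is admissible and that no prime of $A$ divides all of its values.
 If $\sigma(f)\neq0$, then $\Lambda_I(f;n)=1+O(q^{-n/12})$ for every nonzero ideal $I$.
 If $\sigma(f)=0$, then there are a nonzero ideal $I_0$ and rational numbers $\ell_0,\dotsc,\ell_3$ such that, for each nonzero ideal $I\subset I_0$, we have $\Lambda_I(f;n)=\ell_{n\bmod 4}$ for all large $n$.
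\end{corollary}

\begin{proof}
 Only finitely many primes have a square that divides some value of $f$, as we will see in the proof of Lemma~\ref{L:formula}.
 By the Chinese Remainder Theorem and Remark~\ref{R:RR}, the denominator of $\Lambda_I(f;n)$ is then a positive constant times $q^n$ for large $n$.
 The first statement follows from Theorem~\ref{Th:main}, with $w$ the indicator function of the condition that $f(g)$ is prime to $I$.
 For the second, let $I_0$ be an ideal exhibiting the periodicity of $\mu(f(g))$.
 By Remark~\ref{R:RR}, the conditions at the primes dividing $I$ but not $I_0$ multiply the numerator and the denominator by the same positive constant, and the quotient depends only on $n$ modulo four.
\end{proof}

Expanding the product $\prod_i\frac12\bigl(\mu(f_i(g))^2+s_i\,\mu(f_i(g))\bigr)$ gives a second consequence, as each function $\mu(f_i(g))^2$ is periodic.

\begin{corollary}
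 Suppose that $f_1,\dotsc,f_r$ are admissible and that $\sigma(f_1),\dotsc,\sigma(f_r)$ are linearly independent over $\F_2$.
 Let $N_n$ be the number of $g\in A$ of degree $n$ for which every $f_i(g)$ is squarefree.
 Then for all signs $s_1,\dotsc,s_r$, the number of $g$ of degree $n$ with $\mu(f_i(g))=s_i$ for every $i$ is $2^{-r}N_n+O(q^{11n/12})$.
\end{corollary}

\begin{remark}
 Both alternatives in Theorem~\ref{Th:main} occur often among polynomials that are not polynomials in $T^4$.
 An admissible quadratic always has $\sigma(f)\neq0$.
 A polynomial in $T^{2k}$ with $k>1$ odd has $\sigma(f)=0$, because multiplication by a $k$th root of unity $\zeta$ permutes the roots of $F$ and multiplies~\eqref{Eq:sigma} by $\zeta^{-1}$.
 Table~\ref{Ta:one} lists some examples with $A=\kappa[u]$.
 \begin{table}[htb]
  \caption{The invariant $\sigma(f)$ for some polynomials over $\kappa[u]$.}\label{Ta:one}
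  \begin{tabular}{|l||c|l|}\hline
   $f$ & $\sigma(f)\,(du)^2$ & $\mu(f(g))$\\\hline\hline
   $(T+a)^2+u$, \ $a\in\kappa[u]$ & $u+a^2$ & cancels\\\hline
   $T^2+u^3$ & $1/u$ & cancels\\\hline
   $T^4+T^2+u$ & $1$ & cancels\\\hline
   $T^6+u^4+u$ & $0$ & is periodic\\\hline
   $T^8+T^4+T^2+u$ & $0$ & is periodic\\\hline
  \end{tabular}
 \end{table}
 By its first row, the correlation of the function $g\mapsto\mu(g^2+u)$ at shifts $a_1,\dotsc,a_r$ cancels unless $r$ is even and $a_1+\dotsb+a_r=0$.
\end{remark}

\section{Proof of Theorem~\ref{Th:main}}\label{S:two}

We first express the parity of the number of zeroes of a function on $C$ in terms of its derivatives at those zeroes.
Next, we attach a residue $\Phi_\sigma(g)$ to each $\sigma\in K$ and bound the corresponding exponential sum.
The theorem follows once we show that, for the values of an admissible polynomial, $\Phi_\sigma(g)$ is the only part of the parity that may fail to be periodic.

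\subsection{Derivatives and residues}
Let $\psi(x):=(-1)^{\Tr_{\kappa/\F_2}x}$ for $x\in\kappa$.
The \emph{Hasse derivatives} $z^{[k]}$ of $z\in K$ are defined by requiring that $z\mapsto z+\sum_{k\geq1}z^{[k]}\epsilon^k$ be the homomorphism of $\kappa$-algebras sending $u$ to $u+\epsilon$.
We write $z'$ for $z^{[1]}=dz/du$.
These operators extend uniquely to finite separable extensions of $K$, and they are continuous at each place of $K$.
On $K_\infty$ they are given by $(u^j)^{[k]}=\binom{j}{k}u^{j-k}$, so that $\deg z^{[k]}\leq\deg z-k$.
We have $(z^2)^{[2k]}=(z^{[k]})^2$ and $(z^2)^{[2k+1]}=0$.
In particular, $z\mapsto z'$ and $z\mapsto z^{[2]}$ commute with multiplication by fourth powers.

As $\kappa$ is perfect, every element $z$ of $K$, of a finite separable extension of $K$, or of $K_\infty$ may be written uniquely as $z=z_0^2+uz_1^2$ with $z_0,z_1$ in the same field.
Then $z'=z_1^2$ is a square.

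For $z\in K_\infty$, write $\Res z$ for the coefficient of $u^{-1}$ in $z$.
Since the characteristic is two, this is the residue of $z\,du$ at $\infty$.
It vanishes if $\deg z<-1$.
Checking on monomials gives the identities
\begin{equation}\label{Eq:residues}
  \Res z^2\ =\ 0\,,\qquad
  \Res(uz^2)\ =\ (\Res z)^2\,,\qquad
  \Res(u^3z^{[2]})\ =\ \Res(uz)\,.
\end{equation}
As $\psi(x^2)=\psi(x)$, the second implies that $\psi(\Res(uz^2))=\psi(\Res z)$.

\subsection{The parity of the number of zeroes}\label{SS:parity}
Choose $y$ with $K=\kappa(u,y)$.
Let $U:=u^{-1}(V)\subset C$, where $V\subset\Aff^1_\kappa$ is a nonempty open set, small enough that $du$ has no zeroes on $U$, the function $y$ is regular on $U$, and $(u,y)$ is injective on $U(\kbar)$.
Write $B$ for the coordinate ring of $U$ and $\Sigma$ for the finite set $C(\kbar)\smallsetminus U(\kbar)$.
Then $\infty\in\Sigma$ and $A\subset B$.
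As $u$ is \'etale on $U$, the Hasse derivatives preserve $B$, and the Taylor series of $h\in B$ at $P\in U(\kbar)$ is $\sum_k h^{[k]}(P)(u-u(P))^k$.

\begin{lemma}\label{L:kernel}
 There is a function $\nu\in B\otimes_\kappa B$ such that $\nu(P,Q)-u(P)$ vanishes to order at least four along the diagonal $\Delta\subset U\times U$, and such that
 \[
    \delta(P,Q)\ :=\ \frac{\nu(P,Q)}{u(P)+u(Q)}
 \]
 is regular away from $\Delta$ and satisfies $\delta(P,Q)+\delta(Q,P)=1$.
\end{lemma}

\begin{proof}
 The equation $u(P)+u(Q)=0$ defines a smooth curve in $U\times U$.
 This is the disjoint union of $\Delta$ and a possibly empty curve $\Delta'$ that is stable under exchanging $P$ and $Q$.
 The function $y(P)+y(Q)$ has no zeroes on $\Delta'$.
 By the Chinese Remainder Theorem, some $\lambda\in B\otimes_\kappa B$ restricts to $y(P)/(y(P)+y(Q))$ on $\Delta'$ and vanishes to order at least four along $\Delta$.
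 Set
 \[
   \nu(P,Q)\ :=\ u(P)+u(P)\lambda(P,Q)+u(Q)\lambda(Q,P)\,.
 \]
 This vanishes on $\Delta'$, and $\nu(P,Q)+\nu(Q,P)=u(P)+u(Q)$.
\end{proof}

For $h\in K$ with $h'\neq0$, define
\[
   W(h)\ :=\ \frac{(h^{[2]})^3}{(h')^2}\ +\ \frac{h^{[2]}h^{[3]}}{h'}\ +\ h^{[4]}\,.
\]
A \emph{boundary term} is a function on $K^\times$ of the form $h\mapsto\Res_x(a\,dh/h)$, where $x\in\Sigma$ and $a\in\kbar(C)$ are fixed.

\begin{proposition}\label{P:parity}
 There is a finite sum $\Gamma$ of products of boundary terms with the following property.
 Let $h\in B$ be nonzero with only simple zeroes on $U$.
 Let $Z\subset U(\kbar)$ be the set of these zeroes, let $N:=|Z|$, and let $\omega(h)$ be the number of closed points of $U$ at which $h$ vanishes.
 Then $\Gamma(h)\in\kappa$ and
 \begin{equation}\label{Eq:parity}
   (-1)^{\omega(h)}\ =\ (-1)^N\,\psi\biggl(\binom{N}{2}+\Gamma(h)+\sum_{P\in Z}\frac{u^3W(h)}{h'}(P)\biggr)\,.
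 \end{equation}
 If $A=\kappa[u]$ and $U=\Aff^1$, then we may take $\Gamma=0$.
\end{proposition}

\begin{proof}
 The first step is Berlekamp's argument~\cite{Ber}, with $\delta$ in place of $u(P)/(u(P)+u(Q))$.
 Write $Z=\{P_1,\dotsc,P_N\}$ and set $D:=\sum_{i<j}\delta(P_i,P_j)$.
 The Frobenius map permutes $Z$ with $\omega(h)$ orbits, so this permutation has sign $(-1)^{N-\omega(h)}$.
 If it has $\iota$ inversions, then $D^q=D+\iota$ by Lemma~\ref{L:kernel}.
 Hence $D^2+D$ lies in $\kappa$, and its trace to $\F_2$ is $D^q+D=\iota$.
 The sign is therefore $\psi(D^2+D)$.
 Since $\delta^3+(\delta+1)^3=\delta^2+\delta+1$, we have
 \begin{equation}\label{Eq:cubes}
    D^2+D\ =\ \binom{N}{2}\ +\ \sum_{P\in Z}\ \sum_{Q\in Z\smallsetminus\{P\}}\delta(P,Q)^3\,.
 \end{equation}

 Fix $P\in Z$ and apply the residue theorem to the form $\delta(P,\cdot)^3\,dh/h$.
 Its poles lie in $Z\cup\Sigma$, and its residue at $Q\in Z\smallsetminus\{P\}$ is $\delta(P,Q)^3$.
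 In the local parameter $\epsilon=u+u(P)$ at $P$, we have $\delta(P,\cdot)^3=u(P)^3\epsilon^{-3}+O(\epsilon)$ and
 \[
    h\ =\ h'(P)\,\epsilon\,(1+e_1\epsilon+e_2\epsilon^2+e_3\epsilon^3+\dotsb)\,,
    \qquad e_k=\frac{h^{[k+1]}(P)}{h'(P)}\,.
 \]
 The coefficient of $\epsilon^2d\epsilon$ in $dh/h$ is $e_1^3+e_1e_2+e_3$, so the residue at $P$ is $(u^3W(h)/h')(P)$.
 Thus~\eqref{Eq:parity} follows from~\eqref{Eq:cubes}, with
 \[
    \Gamma(h)\ =\ \sum_{x\in\Sigma}\ \sum_{P\in Z}\Res_x\bigl(\delta(P,\cdot)^3\,dh/h\bigr)\,.
 \]
 This lies in $\kappa$, since $D^2+D$ and the other two terms in~\eqref{Eq:parity} do.

 We show that $\Gamma$ has the required form.
 Let $t$ be a local parameter at $x\in\Sigma$, and expand functions of $Q$ as Laurent series in $t$ over $\overline{B}:=B\otimes_\kappa\kbar$.
 The leading coefficient of $u(P)+u(Q)$ is a nonzero constant if $u$ has a pole at $x$.
 Otherwise it is $u(P)+u(x)$, which is a unit of $\overline{B}$ because $u(x)\not\in V$.
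 Hence $\delta^3=\sum_{k\geq k_x} b_k(P)t^k$ with $b_k\in\overline{B}$.
 As $dh/h$ has at most a simple pole at $x$, the contribution of $x$ to $\Gamma(h)$ is
 \[
    \sum_{k_x\leq k\leq0}\Res_x(t^k\,dh/h)\ \sum_{P\in Z}b_k(P)\,.
 \]
 By the residue theorem, $\sum_{P\in Z}b_k(P)=\sum_{x'\in\Sigma}\Res_{x'}(b_k\,dh/h)$, which is a sum of boundary terms.

 When $U=\Aff^1$ we may take $\nu=u(P)$.
 Then $\delta(P,\cdot)$ vanishes at $\infty$, so that $\Gamma=0$.
\end{proof}

\subsection{An exponential sum}
Given $\sigma\in K$, write $\sigma=\rho^2+u\theta^2$ with $\rho,\theta\in K$.
For nonzero $g\in A$, define
\[
   \Phi_\sigma(g)\ :=\ \Res\biggl(u\theta^2\,\frac{(g')^3}{g}\ +\ \rho\,\frac{(g')^2}{g}\biggr)\ \in\ \kappa\,.
\]
This is additive in $\sigma$.
For a nonzero ideal $J\subset A$, let $J_k$ be the vector space of its elements of degree at most $k$.
By the Riemann--Roch Theorem, $J$ contains elements of every sufficiently large degree, so that $\dim J_k=k+O(1)$.

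\begin{lemma}\label{L:count}
 Fix a nonzero ideal $J$ and a constant $c$.
 Suppose that $0\leq k\leq n/4$ and that $b\in K_\infty$ has $-c\leq\deg b\leq n/4$.
 Among the $g\in A$ of degree $n$, the proportion that satisfy
 \begin{equation}\label{Eq:orthogonal}
    \Res(b\,v\,g'/g)\ =\ 0\qquad\mbox{for all }v\in J_k
 \end{equation}
 is $O(q^{-k/2})$, uniformly in $b$, $k$, and $n$.
\end{lemma}

\begin{proof}
 We may assume that $n$ is large.
 Write $g=au^n(1+c_1u^{-1}+c_2u^{-2}+\dotsb)$ with $a\in\kappa^\times$.
 By Remark~\ref{R:RR}, the coefficients $c_i$ with $i\leq n/2$ are independent and uniformly distributed in $\kappa$.
 We have $g'/g=\sum_{i\geq0}\pi_iu^{-i-1}$, where $\pi_0=n$ and, for $i\geq1$, the difference $\pi_i-ic_i$ is a polynomial in $c_1,\dotsc,c_{i-1}$.

 If $bv$ has degree $i\geq1$, then $\Res(bv\,g'/g)$ is a linear combination of $\pi_0,\dotsc,\pi_i$ in which $\pi_i$ has a nonzero coefficient.
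 When $i$ is odd, its vanishing determines $c_i$ from $c_1,\dotsc,c_{i-1}$.
 As $v$ ranges over $J_k$, the degree of $bv$ takes at least $k/2-O(1)$ odd positive values, none exceeding $n/2$.
 Thus~\eqref{Eq:orthogonal} determines that many of the $c_i$ from their predecessors.
\end{proof}

\begin{proposition}\label{P:sum}
 If $\sigma\neq0$ and $w\colon A\to{\mathbb C}$ is periodic, then
 \[
    \sum_{\deg g=n}w(g)\,\psi(\Phi_\sigma(g))\ =\ O\bigl(q^{11n/12}\bigr)\,.
 \]
\end{proposition}

\begin{proof}
 Let $I$ and $m$ exhibit the periodicity of $w$, and choose a nonzero ideal $J\subset I$ with $uJ\subset A$.
 Fix an integer $c$ that is large in terms of $\sigma$, and suppose that $n$ is large.
 Set
 \[
    k\ :=\ \lfloor n/4\rfloor-c\quad\mbox{if }\theta=0\,,
    \qquad\mbox{and}\qquad
    k\ :=\ \lfloor n/6\rfloor-c\quad\mbox{if }\theta\neq0\,.
 \]
 For $v_1,v_2\in J_k$, the element $v:=v_1^2+uv_2^2$ lies in $I$ and has degree at most $2k+1$.
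 Translation by $v$ therefore permutes the elements of degree $n$ and preserves $w$.
 As $w$ is bounded in large degrees, it suffices to show that
 \[
    E(g)\ :=\ \frac{1}{|J_k|^2}\,\biggl|\,\sum_{v_1,v_2\in J_k}\psi\bigl(\Phi_\sigma(g+v_1^2+uv_2^2)\bigr)\biggr|
 \]
 has mean $O(q^{-n/12})$ over the elements $g$ of degree $n$.

 For $l=2,3$, the expansion of $(g'+v')^l/(g+v)$ in $K_\infty$ consists of the terms
 \begin{equation}\label{Eq:terms}
    \binom{l}{i}\frac{(g')^{l-i}(v')^iv^j}{g^{j+1}}\,,\qquad 0\leq i\leq l\,,\quad j\geq0\,.
 \end{equation}
 Such a term has degree at most $(l-1)n-(i+j)(n-2k-1)$, and this is at most $l(2k+1)-n$ when $i+j\geq l$.
 The terms with $l=3$ occur in $\Phi_\sigma(g+v)$ only if $\theta\neq0$.
 By our choice of $k$, no term with $i+j\geq l$ contributes to $\Phi_\sigma(g+v)$.

 Suppose that $\theta=0$.
 Then $\Phi_\sigma(g+v)=\Phi_\sigma(g)+\Res(\rho v(g'/g)^2)$.
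 Write $\rho=\rho_0^2+u\rho_1^2$, so that $\rho v$ is the sum of a square and $u(\rho_1v_1+\rho_0v_2)^2$.
 By~\eqref{Eq:residues},
 \[
   \psi(\Phi_\sigma(g+v))\ =\ \psi(\Phi_\sigma(g))\,\psi\bigl(\Res((\rho_1v_1+\rho_0v_2)\,g'/g)\bigr)\,.
 \]
 As $\sigma\neq0$, one of $\rho_0,\rho_1$ is nonzero. Call it $b$.
 Then $E(g)=0$ unless~\eqref{Eq:orthogonal} holds, and Lemma~\ref{L:count} shows that the mean of $E$ is $O(q^{-n/8})$.

 Now suppose that $\theta\neq0$.
 Every term~\eqref{Eq:terms} with $0<i+j<l$ is an additive function of $v$, except the one with $l=3$ and $i=j=1$.
 Since $vv'=v_1^2v_2^2+uv_2^4$, by~\eqref{Eq:residues} that term contributes
 \[
    \Res\bigl(u\theta^2(g'/g)^2vv'\bigr)\ =\ H_g(v_1,v_2)^2\,,
    \quad\mbox{where}\quad
    H_g(v_1,v_2)\ :=\ \Res(\theta v_1v_2\,g'/g)\,.
 \]
 Thus there are characters $\chi_1,\chi_2\colon J_k\to\{\pm1\}$, depending on $g$, with
 \[
   \psi(\Phi_\sigma(g+v))\ =\ \psi(\Phi_\sigma(g))\,\chi_1(v_1)\,\chi_2(v_2)\,\psi(H_g(v_1,v_2))\,.
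 \]
 The sum over $v_1$ vanishes unless $\psi(H_g(\cdot,v_2))=\chi_1$.
 The set of such $v_2$ is empty or is a coset of the kernel of the $\kappa$-bilinear form $H_g$ on $J_k$.
 Hence $E(g)\leq|\ker H_g|/|J_k|$.
 A nonzero $v_2$ lies in $\ker H_g$ exactly when~\eqref{Eq:orthogonal} holds with $b=\theta v_2$, and we have $\deg\theta\leq\deg b\leq n/4$.
 By Lemma~\ref{L:count}, the mean of $E$ is at most $|J_k|^{-1}+O(q^{-k/2})$, which is $O(q^{-n/12})$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main}}
From now on we identify $\sigma(f)$ with the element $\sum_\eta\eta/(\eta')^2$ of $K$.
The link between the M\"obius function and $\Phi_\sigma$ is the next lemma, which is proved after the theorem.

\begin{lemma}\label{L:formula}
 If $f$ is admissible, then there is a periodic function $w_f\colon A\to\{0,\pm1\}$ such that $\mu(f(g))=w_f(g)\,\psi(\Phi_{\sigma(f)}(g))$ for all nonzero $g\in A$.
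\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{Th:main}$]
 By Lemma~\ref{L:formula} and the additivity of $\Phi_\sigma$ in $\sigma$,
 \[
    M(g)\ =\ w_{f_1}(g)\dotsb w_{f_r}(g)\,\psi(\Phi_\sigma(g))\,.
 \]
 If $\sigma=0$, then the last factor is $1$ and $M$ is periodic.
 If $\sigma\neq0$, apply Proposition~\ref{P:sum} to the periodic function $w\,w_{f_1}\dotsb w_{f_r}$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:formula}$]
 Write $f(T)=a\,F_1(T^2)\dotsb F_s(T^2)$, where $a\in K^\times$ and the $F_i\in K[Y]$ are distinct, monic, and irreducible.
 Differentiating the coefficients of $F_i$ gives a polynomial $\partial F_i$ of smaller degree.
 This is nonzero, as otherwise $F_i(T^2)$ would be a square, and so it is prime to $F_i$.
 Shrink the open set $U$ of Subsection~\ref{SS:parity} so that each $F_i$ lies in $B[Y]$, and so that $a$, the resultants of $F_i$ and $\partial F_i$, and the resultants of $F_i$ and $F_j$ for $i\neq j$ are units of $B$.

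 For $g\in A$, the derivative of $F_i(g^2)$ is $(\partial F_i)(g^2)$.
 Hence on $U$ the functions $F_i(g^2)$ have only simple zeroes, and no two share a zero.
 A prime whose square divides $f(g)$ must therefore lie outside of $U$.
 It follows that the set $\calG$ of those $g$ for which $f(g)$ is squarefree is a union of residue classes modulo a nonzero ideal.
 We call a function on $\calG$ periodic if its extension by zero is periodic.
 For $g\in\calG$, the number of primes outside of $U$ that divide $f(g)$ is periodic, so $\mu(f(g))$ is a periodic sign times $\prod_i(-1)^{\omega(F_i(g^2))}$.

 As the sum~\eqref{Eq:sigma} is additive over the factors $F_i$, we may treat one at a time.
 Changing notation, let $F$ be one of them, let $d$ be its degree, and let $\sigma$ be its contribution to $\sigma(f)$.
 Put $G:=g^2$ and $h:=F(G)$.
 We must show that $(-1)^{\omega(h)}\psi(\Phi_\sigma(g))$ is periodic on $\calG$, and we do so by examining each term of~\eqref{Eq:parity}.
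 Throughout, $g\in\calG$ has large degree $n$.

 We begin with the points $x\in\Sigma\smallsetminus\{\infty\}$.
 The orders $\ord_xF_i(G)$ are bounded below independently of $g$.
 Since $\ord_x f(g)\leq1$, they are also bounded above.
 Thus $g$, $g'$, $g^{[2]}$, and $1/h$ are bounded and uniformly continuous functions of $g\in\calG$ in the $x$-adic topology.
 This gives the following fact.
 \begin{enumerate}
  \item[$(*)$] If $x\in\Sigma\smallsetminus\{\infty\}$ and $\Theta$ is a fixed polynomial over $\kbar(C)$, then $\ord_xh$ and $\Res_x\bigl(\Theta(g,g',g^{[2]},1/h)\,du\bigr)$ depend only on $g$ modulo a fixed nonzero ideal.
 \end{enumerate}
 As $N=2dn-\sum_{x\in\Sigma\smallsetminus\{\infty\}}\ord_xh$, the class of $N$ modulo four is periodic.
 We have $dh/h=(\partial F)(G)\,du/F(G)$, so the boundary terms at points other than $\infty$ are periodic, by $(*)$.
 Each boundary term at $\infty$ vanishes for large $n$, because $\deg(h'/h)\leq-2n+O(1)$.
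 Hence $(-1)^N$, $\binom{N}{2}\bmod 2$, and $\Gamma(h)$ are all periodic.

 It remains to study the sum over $Z$ in~\eqref{Eq:parity}.
 Let $F_{ij}\in B[Y]$ be obtained from $F$ by applying the $i$th Hasse derivative to its coefficients and the $j$th Hasse derivative in $Y$, so that $F_{10}=\partial F$.
 Put $G_2:=(g')^2$ and $G_4:=(g^{[2]})^2$.
 The Taylor series of $G$ is $G+G_2\epsilon^2+G_4\epsilon^4+\dotsb$.
 Therefore, with each $F_{ij}$ evaluated at $G$,
 \begin{align*}
   h'&=F_{10}\,, & h^{[2]}&=F_{20}+F_{01}G_2\,,\\
   h^{[3]}&=F_{30}+F_{11}G_2\,, & h^{[4]}&=F_{40}+F_{21}G_2+F_{02}G_2^2+F_{01}G_4\,.
 \end{align*}
 Since $F_{10}$ is invertible in $B[Y]/(F)$, there are polynomials $R_0,\dotsc,R_3\in B[Y]$ of degree less than $d$, independent of $g$, such that $W(h)$ agrees at every point of $Z$ with
 \[
    \Psi\ :=\ R_3(G)G_2^3+R_2(G)G_2^2+R_1(G)G_2+R_0(G)+F_{01}(G)G_4\ \in\ B\,.
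 \]
 We need only two of them.
 In $B[Y]/(F)$,
 \begin{equation}\label{Eq:R}
    R_3\ =\ \frac{F_{01}^3}{F_{10}^2}
    \qquad\mbox{and}\qquad
    R_2\ =\ \frac{F_{20}F_{01}^2}{F_{10}^2}+\frac{F_{01}F_{11}}{F_{10}}+F_{02}\,.
 \end{equation}
 The residue theorem gives
 \[
    \sum_{P\in Z}\frac{u^3W(h)}{h'}(P)\ =\ \sum_{x\in\Sigma}\Res_x\bigl(u^3\Psi\,du/h\bigr)\,,
 \]
 and the terms with $x\neq\infty$ are periodic, by $(*)$.

 For the term at $\infty$, expand $R_i/F=\sum_{k\geq1}a_{ik}Y^{-k}$ with $a_{ik}\in K$.
 Then
 \[
   \frac{R_i(G)\,G_2^i}{F(G)}\ =\ \sum_{1\leq k\leq i}a_{ik}\,(g'/g)^{2i}\,G^{i-k}
   \ +\ \bigl(\mbox{an element of degree at most }{-2n}+O(1)\bigr)\,.
 \]
 Up to the same error, $F_{01}(G)G_4/F(G)$ is $d\cdot(g^{[2]}/g)^2$.
 These errors do not contribute to the residue.
 The ratios $g'/g$ and $g^{[2]}/g$ have negative degree.
 They are unchanged when $g$ is multiplied by a fourth power, and they change by elements of $\frakm^m$ when $g$ is multiplied by an element of $1+\frakm^m$.
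 Thus the terms with $k=i$ and the term involving $G_4$ make periodic contributions.
 We conclude that, up to a periodic function, the sum over $Z$ equals
 \[
    X\ :=\ \Res\biggl(u^3\Bigl(a_{31}\frac{G_2^3}{G}+a_{32}\frac{G_2^3}{G^2}+a_{21}\frac{G_2^2}{G}\Bigr)\biggr)\,.
 \]

 We claim that
 \begin{equation}\label{Eq:coefficients}
    a_{31}\ =\ (\sigma')^2\,,\qquad a_{32}\ =\ \sigma\,,\qquad a_{21}\ =\ \sigma^{[2]}\,.
 \end{equation}
 If $F$ is inseparable, then $\sigma=0$ and $F_{01}=0$.
 By~\eqref{Eq:R}, $R_3=0$ and $R_2=F_{02}$ has degree at most $d-2$, so all three coefficients vanish.
 If $F$ is separable, then partial fractions give $a_{ik}=\sum_\eta\eta^{k-1}R_i(\eta)/F_{01}(\eta)$, summed over the roots of $F$.
 The first two Hasse derivatives of the equation $F(\eta)=0$ are
 \[
    F_{10}+F_{01}\eta'\ =\ 0
    \qquad\mbox{and}\qquad
    F_{20}+F_{11}\eta'+F_{02}(\eta')^2+F_{01}\eta^{[2]}\ =\ 0\,,
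 \]
 with each $F_{ij}$ evaluated at $\eta$.
 Together with~\eqref{Eq:R}, these give
 \[
    a_{31}\ =\ \sum_\eta\frac{1}{(\eta')^2}\,,\qquad
    a_{32}\ =\ \sum_\eta\frac{\eta}{(\eta')^2}\,,\qquad
    a_{21}\ =\ \sum_\eta\frac{\eta^{[2]}}{(\eta')^2}\,.
 \]
 Each $(\eta')^2$ is a fourth power, so $\sigma'=\sum_\eta1/\eta'$ and $\sigma^{[2]}=\sum_\eta\eta^{[2]}/(\eta')^2$.
 This proves~\eqref{Eq:coefficients}.

 Finally, $(\sigma/G)^{[2]}=\sigma^{[2]}/G+\sigma G_2/G^2$, and $G_2^2$ is a fourth power.
 Hence the last two terms of $X$ have sum $\Res\bigl(u^3(\sigma G_2^2/G)^{[2]}\bigr)$, which is $\Res(u\sigma G_2^2/G)$ by~\eqref{Eq:residues}.
 Writing $\sigma=\rho^2+u\theta^2$, so that $\sigma'=\theta^2$, we obtain
 \[
   X\ =\ \Res\biggl(u\Bigl(\frac{u\theta^2(g')^3}{g}\Bigr)^2
        +u\Bigl(\frac{\rho\,(g')^2}{g}\Bigr)^2
        +\Bigl(\frac{u\theta\,(g')^2}{g}\Bigr)^2\biggr)\ =\ \Phi_\sigma(g)^2\,,
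 \]
 again by~\eqref{Eq:residues}.
 Thus $\psi(X)=\psi(\Phi_\sigma(g))$, and the lemma follows from~\eqref{Eq:parity}.
\end{proof}

\begin{remark}\label{R:last}
 The periodic factor may be computed in examples.
 Let $A=\kappa[u]$, let $g$ have degree $n\geq1$, and take $h=g^2+u$.
 Then $N=2n$, $h'=1$, and $W(h)=G_2^3+G_4$, so Proposition~\ref{P:parity} gives
 \[
   \mu(g^2+u)\ =\ \psi\Bigl(n+\sum_{j\geq0}\Res\bigl(u^{3+j}(G_2^3+G_4)/G^{j+1}\bigr)\Bigr)\,.
 \]
 The terms in $G_2^3$ with $j=0,1,2$ have residues $\Phi_u(g)^2$, $0$, and $n$.
 The term in $G_4$ with $j=0$ has residue $\binom{n}{2}$, and all other terms have degree less than $-1$.
 Therefore
 \begin{equation}\label{Eq:exact}
    \mu(g^2+u)\ =\ \psi\biggl(\binom{n}{2}+\Res\frac{u\,(g')^3}{g}\biggr)\,.
 \end{equation}
 We use this to illustrate the case $\sigma=0$ in three ways.
 \begin{enumerate}
  \item The bias may be total, as it is in Swan's example.
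   The polynomial $f=T^8+T^4+T^2+u$ is irreducible, and $f(0)$ and $f(1)$ are coprime.
   Replacing $g$ by $g^4+g^2+g$ in~\eqref{Eq:exact} shows that $\mu(f(g))=1$ for all nonconstant $g$.
   Thus $f$ has only finitely many irreducible values.

  \item The condition at infinity in~\eqref{Eq:equivalent} is needed.
   Let $n\geq2$ be even and write $g=a(u^n+c_1u^{n-1}+\dotsb)$.
   When $g$ is replaced by $g^3+u^2$, the residue in~\eqref{Eq:exact} becomes $\Res(u^5(g'/g)^3)=c_1^3$, so that
   \[
      \mu(g^6+u^4+u)\ =\ \psi(n/2+c_1^3)\,.
   \]
   Already for $q=2$, this depends on $c_1$.
   Its mean over the polynomials of degree $n$ is $\pm q^{-1}\sum_{x\in\kappa}\psi(x^3)$.

  \item Polynomials with no bias may have a joint bias.
   Suppose that $\kappa\supset\F_4$, so that $\psi(1)=1$.
   For $c\in\F_4^\times$, replacing $g$ by $g/\sqrt{c}$ in~\eqref{Eq:exact} gives $\mu(g^2+cu)=\psi(\Phi_u(g)/c)$.
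   Each of these three functions cancels, by Theorem~\ref{Th:main}, but their product is $1$.
   Hence no nonconstant $g$ makes all three polynomials $g^2+cu$ irreducible, although the product $T^6+u^3$ of the three quadratics has coprime values at $0$ and $1$.
 \end{enumerate}
\end{remark}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\end{document}
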